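\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}

\begin{document}

\title{A short proof of the Dini estimates for KFP operators with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let
\[
\LL u=\sum_{i,j=1}^{m_0}a_{ij}(x,t)\de^2_{x_ix_j}u+Yu,\qquad Yu=\langle Bx,\nabla u\rangle-\de_tu,
\]
be a Kolmogorov-Fokker-Planck operator whose coefficients are measurable in $t$ and Dini continuous in $x$. Biagi, Bramanti and Stroffolini estimated the size and the modulus of continuity of $\de^2_{x_ix_j}u$ and $Yu$ in terms of $\LL u$ and $\sup|u|$. We give a short, self-contained proof of their theorems, based on the maximum principle and on differentiating a Gaussian. A single inequality between second differences of $u$ gives the boundedness of $\de^2_{x_ix_j}u$ and its continuity in space and in time. The proof also shows that the continuity in time is global and needs no log-Dini hypothesis.
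\end{abstract}

\section{Introduction and statement of the main results}

This note deals with the Kolmogorov-Fokker-Planck (KFP) operators
\begin{equation}\label{L}
\LL u=\sum_{i,j=1}^{m_0}a_{ij}(x,t)\de_{ij}u+Yu,\qquad Yu=\langle Bx,\nabla u\rangle-\de_tu,
\end{equation}
on the half-space $S_T=\R^N\times(-\infty,T)$. Here $\nabla$ is the full gradient in $x$, $\de_i=\de_{x_i}$ and $\de_{ij}=\de_i\de_j$. The indices $i,j$ always range over $1,\dots,m_0$, and they are summed in products such as $a_{ij}\de_{ij}u$. We write $x=(x',x'')\in\R^{m_0}\times\R^{N-m_0}$, $\xi=(x,t)$ and $\eta=(y,s)$. The structural hypotheses are the following.

\begin{itemize}
\item[\textbf{(H1)}] The matrix $a=(a_{ij})$ is symmetric and measurable, and for some $\nu>0$ we have $\nu I\le a(x,t)\le\nu^{-1}I$ for all $x$ and almost all $t$.
\item[\textbf{(H2)}] There are integers $m_0\ge\dots\ge m_k\ge1$, with sum $N$, such that in the corresponding block decomposition the only nonzero blocks of $B$ are the blocks $B_1,\dots,B_k$ just below the diagonal. The block $B_l$ has size $m_l\times m_{l-1}$ and rank $m_l$.
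\end{itemize}

The translations and dilations attached to these operators were described by Lanconelli and Polidoro \cite{LP}. For uniformly parabolic equations, Schauder estimates without continuity in time go back to Brandt \cite{Br} and Knerr \cite{Kn}, who argued by the maximum principle. For KFP operators with coefficients measurable in time and H\"older continuous in space, they were obtained from the fundamental solution in \cite{CHM,BB,HW,LPP}. In the kinetic case they were also obtained by Littlewood-Paley theory in \cite{HWZ} and by Campanato's method in \cite{DY}. Coefficients that are Dini continuous in \emph{all} the variables are treated by Polidoro, Rebucci and Stroffolini \cite{PRS} and by Loher \cite{Lo}.

The case of coefficients measurable in time and Dini continuous in space is due to Biagi, Bramanti and Stroffolini \cite{BBS}, and we know of no other proof of their results. Their argument uses representation formulas, singular integrals, cutoff functions and interpolation inequalities, and it draws on the kernel estimates and cancellation properties proved in \cite{BB}. The proof below needs none of these tools. It also needs no $L^2$ theory, Dirichlet problem or intrinsic Taylor formula, which enter the approaches of \cite{DY,Lo,PRS}.

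\bigskip
\noindent\emph{Statement of the main results.} Let $q_n=2l+1$ when the coordinate $x_n$ belongs to the block of size $m_l$, and put
\begin{gather*}
\delta_rx=(r^{q_1}x_1,\dots,r^{q_N}x_N),\qquad \|x\|=\sum_{n=1}^N|x_n|^{1/q_n},\qquad E(t)=e^{-tB},\\
d(\xi,\eta)=\|x-E(t-s)y\|+\sqrt{|t-s|}.
\end{gather*}

\begin{definition}
For a bounded function $g$ on $S_T$ we set
\begin{gather*}
\|g\|_{C^\alpha}=\|g\|_\infty+\sup_{\xi\ne\eta}\frac{|g(\xi)-g(\eta)|}{d(\xi,\eta)^\alpha},\qquad
\omega_g(r)=\sup_{t<T,\ \|x-y\|\le r}|g(x,t)-g(y,t)|,\\
\|g\|_{\DD}=\|g\|_\infty+\int_0^1\frac{\omega_g(s)}{s}\,ds,\\
\MM_g(r)=\omega_g(r)+\int_0^r\frac{\omega_g(s)}{s}\,ds+r\int_r^\infty\frac{\omega_g(s)}{s^2}\,ds.
\end{gather*}
We call $g$ \emph{partially Dini continuous}, and write $g\in\DD(S_T)$, if $\|g\|_\DD<\infty$. We call it \emph{partially log-Dini continuous} if $\int_0^1\omega_g(s)|\log s|\,ds/s<\infty$. The symbols $\omega_a$ and $\MM_a$ denote sums over the entries of $a$.
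\end{definition}

\begin{definition}
$\mathcal S^0(S_T)$ is the space of bounded continuous functions on $\overline{S_T}$ whose distributional derivatives $\de_iu$, $\de_{ij}u$ and $Yu$ belong to $L^\infty(S_T)$.
\end{definition}

\begin{theorem}[Global estimates]\label{T1}
Assume \emph{(H1)}, \emph{(H2)} and
\begin{itemize}
\item[\emph{\textbf{(H3)}}] $\sum_{i,j}\|a_{ij}\|_\DD\le A<\infty$.
\end{itemize}
There is a constant $C$, depending only on $B$, $\nu$ and $A$, with the following property. Let $u\in\mathcal S^0(S_T)$ with $f=\LL u\in\DD(S_T)$, and put $\Lambda=\|f\|_\DD+\|u\|_\infty$. Then, for all $\alpha\in(0,1]$ and $r>0$,
\begin{align*}
\mathrm{(i)}&\quad\sum_{i,j}\|\de_{ij}u\|_\infty+\|Yu\|_\infty+\sum_i\|\de_iu\|_{C^\alpha}+\|u\|_{C^\alpha}\le C\Lambda,\\
\mathrm{(ii)}&\quad\sum_{i,j}\omega_{\de_{ij}u}(r)+\omega_{Yu}(r)\le C\big(\MM_f(r)+\Lambda\,\MM_a(r)\big).
\end{align*}
If $f$ and the $a_{ij}$ are partially log-Dini continuous, then $\de_{ij}u,\,Yu\in\DD(S_T)$.
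\end{theorem}

\begin{theorem}[Continuity in space and time]\label{T2}
Under \emph{(H1)--(H3)}, and with $u$, $f$, $\Lambda$, $C$ as above, for all distinct $\xi,\eta\in\overline{S_T}$,
\[
|\de_{ij}u(\xi)-\de_{ij}u(\eta)|\le C\big(\MM_f(d(\xi,\eta))+\Lambda\,\MM_a(d(\xi,\eta))\big).
\]
\end{theorem}

\begin{remark}[Comparison with \cite{BBS}]
Theorem \ref{T1} contains \cite[Theorem 1.6]{BBS}. There it is assumed beforehand that $\de_iu,\de_{ij}u,Yu\in\DD(S_T)$, which implies $f\in\DD(S_T)$. The constant there may also depend on $T$ and $\alpha$, and the right-hand side of (ii) is larger, with $\MM(Cr)$ for $\MM(r)$ and an extra term $r^\alpha\Lambda$.

Theorem \ref{T2} contains \cite[Theorem 1.7]{BBS}. That result concerns log-Dini data and points in a compact set, and its constant depends on $B$ and $A$ through Theorem 1.6. Its right-hand side has a modulus $\mathcal N\ge\MM$, evaluated at a number not smaller than $d(\xi,\eta)$, together with further nonnegative terms.
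\end{remark}

\begin{remark}[Conventions]
The letter $c$ denotes \emph{structural} constants, which depend only on $B$ and $\nu$. We redefine $a$ and $f$ on a null set of times, without increasing their moduli, so that (H1) and $|f|\le\|f\|_\infty$ hold everywhere. The functions $\de_iu$ and $\de_{ij}u$ will turn out to have continuous representatives. The theorems refer to these, and to $Yu=f-a_{ij}\de_{ij}u$.
\end{remark}

\noindent\emph{Structure of the paper.} Section 2 contains elementary facts and a maximum principle. Section 3 treats coefficients independent of $x$, for which the Cauchy problem is solved by convolution with a Gaussian. In Section 4 we compare $u$ with such solutions at every dyadic scale. This shows that $u$ is close, on each cylinder, to a quadratic polynomial in $x'$ plus an \emph{arbitrary} function of $t$. Second differences in space do not see the function of $t$, and this leads to the inequality \eqref{key}. Theorem \ref{T1} follows from it, and so does Theorem \ref{T2}, in Section 5.

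The ingredients have well-known sources. The telescoping series of frozen solutions is X.-J.~Wang's \cite{Wa}. It was adapted to KFP operators in \cite{PRS}, which is the closest work in method. Measuring regularity by polynomial approximation goes back to Campanato \cite{Cam}, and combining this with the maximum principle to Safonov \cite{Sa} and Caffarelli \cite{Caf}. Freezing the coefficients along an integral curve of $Y$ is done in \cite{CHM,HWZ,DY}. Our contribution is the arrangement: we work with Cauchy problems on the whole space and with second differences, and we use the two equations \eqref{two} together to control the constant by $A$ alone.

\section{Preliminaries}

\subsection{Metric properties and invariance}

The function $\|\cdot\|$ is subadditive and $\|\delta_rx\|=r\|x\|$. By (H2) we have $\delta_rB=r^2B\delta_r$, and hence
\begin{equation}\label{hom}
E(r^2t)\delta_r=\delta_rE(t).
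\end{equation}
For $\xi_0=(x_0,t_0)\in\overline{S_T}$ and $R>0$, consider the change of variables
\begin{equation}\label{inv}
\Phi(x,t)=\big(E(R^2t)x_0+\delta_Rx,\ t_0+R^2t\big),\qquad t\le0.
\end{equation}
By the chain rule, $\tilde u=R^{-2}u\circ\Phi$ satisfies $\de_{ij}\tilde u=(\de_{ij}u)\circ\Phi$ and $Y\tilde u=(Yu)\circ\Phi$. So it solves an equation of the same type, with data $a\circ\Phi$ and $f\circ\Phi$. Moreover $\omega_{g\circ\Phi}(r)\le\omega_g(Rr)$. We may therefore move any point to the origin and normalize any one radius.

We use the backward cylinders
\[
Q_r(\xi)=\{(y,s):\ t-r^2\le s\le t,\ \|y-E(s-t)x\|\le r\},\qquad Q_r=Q_r(0).
\]
The map \eqref{inv} sends $Q_r$ onto $Q_{Rr}(\xi_0)$. By \eqref{hom} and compactness, $\|E(\tau)z\|\le c(\|z\|+\sqrt{|\tau|})$. Since $y-E(s-t)x=-E(s-t)(x-E(t-s)y)$, there is a structural $\kappa\ge1$ with $d(\eta,\xi)\le\kappa\,d(\xi,\eta)$. Consequently,
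\begin{equation}\label{two-points}
\eta\in Q_r(\xi)\quad\text{or}\quad\xi\in Q_r(\eta),\qquad\text{where }r=\kappa\,d(\xi,\eta).
\end{equation}

\subsection{Moduli of continuity}

We write $\Delta_h\varphi(x)=\varphi(x+h)+\varphi(x-h)-2\varphi(x)$.

\begin{lemma}\label{growth}
For $\varphi:\R^N\to\R$, $x,z\in\R^N$ and $r>0$,
\begin{align*}
|\varphi(x+\delta_rz)-\varphi(x)|&\le c(1+|z|^2)\sup_{y,\ \|h\|\le r}|\varphi(y+h)-\varphi(y)|,\\
|\Delta_{\delta_rz}\varphi(x)|&\le c(1+|z|^2)\sup_{y,\ \|h\|\le r}|\Delta_h\varphi(y)|.
\end{align*}
\end{lemma}

\begin{proof}
Choose a positive integer $n\le c(1+|z|)$ with $\|z/n\|\le1$. Then $\delta_rz=nh$ with $\|h\|\le r$. The first difference is a sum of $n$ differences of step $h$. For the second, use $\Delta_{nh}\varphi(x)=\sum_{|l|<n}(n-|l|)\Delta_h\varphi(x+lh)$.
\end{proof}

For $g\in\DD(S_T)$, denote the last term of $\MM_g(r)$ by
\[
\GG_g(r)=\int_1^\infty\frac{\omega_g(rs)}{s^2}\,ds,
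\]
and let $\GG_a=\sum_{i,j}\GG_{a_{ij}}$. Since $\omega_g$ is nondecreasing, so is $\GG_g$, we have $\omega_g\le\GG_g\le2\|g\|_\infty$, and
\begin{equation}\label{sums}
\sum_{l\ge0}2^{-l}\omega_g(2^lr)\le2\GG_g(r),\qquad
\sum_{l\ge1}\omega_g(2^{-l}r)\le2\int_0^r\frac{\omega_g(s)}{s}\,ds.
\end{equation}

\begin{lemma}\label{moduli}
Let $g\in\DD(S_T)$.
\begin{itemize}
\item[\emph{(a)}] $\GG_g(r)\log(1/r)\le4\|g\|_\DD$ for $0<r<1$.
\item[\emph{(b)}] $\MM_g$ is nondecreasing, $\MM_g(0^+)=0$, and $\MM_g(\lambda r)\le2\lambda\MM_g(r)$ for $\lambda\ge1$.
\item[\emph{(c)}] If $g$ is partially log-Dini continuous, then $\int_0^1\MM_g(r)\,dr/r<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By Fubini's theorem, the function $I=\MM_g-\omega_g$ can be written as
\[
I(r)=\int_0^r\GG_g(\rho)\frac{d\rho}{\rho}=\int_0^\infty\min\{1,r/s\}\,\omega_g(s)\frac{ds}{s},
\]
and $I\le\MM_g\le2I$. The first expression gives $\GG_g(r)\log(1/r)\le I(1)\le4\|g\|_\DD$. The second gives (b). It also gives (c), because $\int_0^1\min\{1,r/s\}\,dr/r$ equals $1+|\log s|$ for $s\le1$ and $1/s$ for $s\ge1$.
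\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{MP}
Assume \emph{(H1)--(H3)}. Let $w$ be bounded and continuous on $\R^N\times[-1,0]$, with $w(\cdot,-1)=0$. Let $\de_{ij}w$ and $Yw$ be bounded on compact subsets of $\R^N\times(-1,0]$. If $|\LL w|\le\sigma(t)(1+|x|^2)$ a.e., with $\sigma\in L^1(-1,0)$, then
\[
|w|\le c\,\|\sigma\|_{L^1}(1+|x|^2).
\]
\end{lemma}

\begin{proof}
Take a structural $b>0$ with $\LL(1+|x|^2)\le b(1+|x|^2)$. For $\e>0$ put
\[
U=\pm w-e^{(b+1)(t+1)}\Big(\e+\int_{-1}^t\sigma\Big)(1+|x|^2).
\]
Then $\LL U\ge\e$, and it suffices to prove $U\le0$. Suppose that $U$ is positive somewhere. The set $Z=\{U\ge0\}$ is a compact subset of $\R^N\times(-1,0]$. Let $U_n=U*\phi_n$, where $\phi_n\ge0$ is a standard mollifier in $x$ alone. Since $\operatorname{tr}B=0$, Friedrichs' commutator is
\begin{align*}
\LL U_n-(\LL U)*\phi_n={}&\int\phi_n(y)\big(a_{ij}(x,t)-a_{ij}(x-y,t)\big)\de_{ij}U(x-y,t)\,dy\\
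&+\int\langle By,\nabla\phi_n(y)\rangle\big(U(x-y,t)-U(x,t)\big)\,dy.
\end{align*}
It tends to zero uniformly near $Z$, because $\omega_a(0^+)=0$, $U$ is continuous and $\int|y||\nabla\phi_n|\le c$. Hence, for large $n$, the function $U_n$ has a positive maximum at a point $(x_0,t_0)$ with $t_0>-1$, near which $\LL U_n\ge\e/2$.

The $x$-derivatives of $U_n$ are jointly continuous. At $(x_0,t_0)$ the gradient vanishes and the Hessian is nonpositive. By (H1), $a_{ij}\de_{ij}U_n+\langle Bx,\nabla U_n\rangle\le\e/4$ near this point, so $\de_tU_n\le-\e/4$ there. Thus $U_n(x_0,t)>U_n(x_0,t_0)$ for $t$ slightly smaller than $t_0$, a contradiction.
\end{proof}

\section{Operators with coefficients independent of $x$}

In this section $\LL_0=\bar a_{ij}(t)\de_{ij}+Y$, where $\bar a$ satisfies (H1). Let $\bar A(t)$ be the $N\times N$ matrix obtained by bordering $\bar a(t)$ with zeros. For $s<t$, let $\gamma_{t,s}$ be the centred Gaussian measure with covariance $2\Sigma(t,s)$, where
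\[
\Sigma(t,s)=\int_s^tE(s-\tau)\bar A(\tau)E(s-\tau)^T\,d\tau.
\]
For a bounded continuous $\varphi$, put
\[
P_{t,s}\varphi(x)=(\gamma_{t,s}*\varphi)(E(s-t)x),\qquad P_{s,s}\varphi=\varphi.
\]
This is the solution operator of Bramanti and Polidoro \cite{BP}. We verify the few properties that we need.

\begin{lemma}\label{gauss}
Let $v(x,t)=P_{t,s}\varphi(x)$ and $\lambda=\sqrt{t-s}$.
\begin{itemize}
\item[\emph{(a)}] The function $v$ is bounded and continuous for $t\ge s$, and $\LL_0v=0$ for $t>s$. Moreover $P_{t,\tau}P_{\tau,s}=P_{t,s}$ for $s\le\tau\le t$.
\item[\emph{(b)}] For $t>s$ and every multi-index $\beta=(\beta_1,\dots,\beta_N)$,
\[
\de_x^\beta v(x,t)=\lambda^{-\sum q_n\beta_n}\int\varphi\big(E(s-t)x+\delta_\lambda z\big)g_\beta(z)\,dz,
\]
where $g_\beta$ depends on $t$ and $s$, and $|g_\beta(z)|\le c_\beta e^{-|z|^2/c}$.
\item[\emph{(c)}] $|\de_{ij}v(x,t)|\le c\lambda^{-2}\sup_{\|h\|\le\lambda}\|\Delta_h\varphi\|_\infty$.
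\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{hom}, $\Sigma(t,s)=\delta_\lambda\widetilde\Sigma\delta_\lambda$, where
\[
\widetilde\Sigma=\int_0^1e^{\tau B}\bar A(s+\lambda^2\tau)e^{\tau B^T}\,d\tau.
\]
By (H1), $\nu\Sigma_*\le\widetilde\Sigma\le\nu^{-1}\Sigma_*$, where $\Sigma_*$ corresponds to $\bar a=I$. A null vector of $\Sigma_*$ is orthogonal to $e^{\tau B}(\R^{m_0}\times\{0\})$ for $0\le\tau\le1$, hence to $B^l(\R^{m_0}\times\{0\})$ for every $l$. These spaces span $\R^N$ by (H2). Therefore $c^{-1}I\le\widetilde\Sigma\le cI$.

Let $g_0$ be the centred Gaussian density with covariance $2\widetilde\Sigma$. Then
\[
v(x,t)=\int\varphi\big(E(s-t)x+\delta_\lambda z\big)g_0(z)\,dz=\int\varphi(\delta_\lambda z)\,g_0\big(z-e^B\delta_\lambda^{-1}x\big)\,dz.
\]
The first formula shows that $v$ is bounded and continuous up to $t=s$. Differentiating the second gives (b), with $g_\beta=(-e^{B^T}\nabla)^\beta g_0$. When $|\beta|=2$, the function $g_\beta$ is even and has integral zero. The integral in (b) then equals $\frac12\int\Delta_{\delta_\lambda z}\varphi(E(s-t)x)\,g_\beta(z)\,dz$, and Lemma \ref{growth} gives (c).

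The Fourier transform of $\gamma_{t,s}$ is $e^{-\langle\Sigma(t,s)\zeta,\zeta\rangle}$. Hence $h=\gamma_{t,s}*\varphi$ solves
\[
\de_th=\operatorname{tr}\big(E(s-t)\bar A(t)E(s-t)^T\nabla^2h\big),
\]
which by the chain rule is $\LL_0v=0$. Finally, $P_{t,\tau}P_{\tau,s}=P_{t,s}$ because covariances add under convolution and $\Sigma(t,s)=\Sigma(\tau,s)+E(s-\tau)\Sigma(t,\tau)E(s-\tau)^T$.
\end{proof}

Let $\PP$ be the vector space of the functions $p_0(t)+p_1(x')$, where $p_0$ is arbitrary and $p_1$ is a polynomial of degree at most $2$. We use the seminorms
\[
[w]_r=\inf_{p\in\PP}\ \sup_{Q_r}|w-p|.
\]

\begin{lemma}\label{taylor}
Suppose that $|\varphi(\delta_Rz)|\le1+|z|^2$ for all $z$, and let $v(x,t)=P_{t,-R^2}\varphi(x)$. Then $[v]_r\le c(r/R)^3$ for $0<r\le R/2$.
\end{lemma}

\begin{proof}
By scaling, let $R=1$. By Lemma \ref{gauss}(b), the $x$-derivatives of $v$ of order at most $3$ are bounded by $c$ on $Q_{1/2}$. Differentiating the equation $\LL_0v=0$ shows that $|\de_t\nabla v|\le c$ there as well. On $Q_r$ we have $|x|\le r$, $|x''|\le r^3$ and $|t|\le r^2$. So, if $p_1$ is the second order Taylor polynomial of $x'\mapsto v((x',0),0)$ at the origin,
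\begin{gather*}
|v(x,t)-v(0,t)-v(x,0)+v(0,0)|\le c|x||t|\le cr^3,\\
|v(x,0)-p_1(x')|\le c(|x''|+|x'|^3)\le cr^3.
\end{gather*}
Take $p_0(t)=v(0,t)-v(0,0)$.
\end{proof}

\section{Operators with coefficients depending on $(x,t)$}

From now on $\LL$, $u$ and $f$ are as in Theorem \ref{T1}. For $\|e\|\le1$ and $r>0$ we define
\[
D_r^e(x,t)=\frac{u(x+\delta_re,t)+u(x-\delta_re,t)-2u(x,t)}{r^2},\qquad
\mu(r)=\sup_{\|e\|\le1}\|D_r^e\|_\infty.
\]
The function $r^2\mu(r)$ is nondecreasing and at most $4\|u\|_\infty$. Let $K=\max_{i,j}\|\de_{ij}u\|_\infty$, which is finite by assumption, and set
\begin{gather*}
H(r)=\min\Big\{K,\ \sum_{l\ge0}4^{-l}\mu(2^{-l}r)\Big\},\qquad
\Omega(r)=\omega_f(r)+H(r)\,\omega_a(r),\\
G(r)=\sum_{l\ge0}2^{-l}\Omega(2^lr).
\end{gather*}
The second entry in the minimum serves only to make the final constant depend on $a$ through $A$ alone. By \eqref{sums},
\begin{equation}\label{G}
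G(r)\le2\GG_f(r)+2K\GG_a(r).
\end{equation}

\subsection{The basic estimate}

Move a given point of $\overline{S_T}$ to the origin by \eqref{inv}, with $R=1$. This does not increase $K$, $\mu$, $\omega_f$ or $\omega_a$. Put $\bar a(t)=a(0,t)$ and $\bar f(t)=f(0,t)$. These functions are measurable, since $a$ and $f$ are continuous in $x$. With $\LL_0$ and $P_{t,s}$ as in Section 3, define for $R>0$ and $-R^2\le t\le0$
\[
v_R(x,t)=P_{t,-R^2}\big[u(\cdot,-R^2)\big](x)-\int_{-R^2}^t\bar f(\tau)\,d\tau.
\]
Thus $\LL_0v_R=\bar f$, and $v_R=u$ at time $-R^2$.

\begin{lemma}\label{compare}
On $\R^N\times[-R^2,0]$ we have $|u-v_R|\le cR^2\Omega(R)\big(1+|\delta_R^{-1}x|^2\big)$.
\end{lemma}

\begin{proof}
By scaling, let $R=1$. The function $w=u-v_1$ vanishes at $t=-1$ and satisfies both equations
\begin{equation}\label{two}
\begin{aligned}
\LL_0w&=f-\bar f-(a_{ij}-\bar a_{ij})\,\de_{ij}u,\\
\LL w&=f-\bar f-(a_{ij}-\bar a_{ij})\,\de_{ij}v_1.
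\end{aligned}
\end{equation}
By Lemma \ref{growth},
\[
|f-\bar f|\le c\,\omega_f(1)(1+|x|^2),\qquad|a-\bar a|\le c\,\omega_a(1)(1+|x|^2).
\]
The first equation and Lemma \ref{MP} for $\LL_0$ give the claim with $K$ in place of $H(1)$. For the second equation, Lemma \ref{gauss}(c) gives $|\de_{ij}v_1(x,t)|\le c\,\mu(\sqrt{t+1})$, and the monotonicity of $r^2\mu(r)$ gives
\[
\int_{-1}^0\mu(\sqrt{t+1})\,dt\le4\sum_{l\ge0}4^{-l}\mu(2^{-l}).
\]
If this sum is finite, Lemma \ref{MP} for $\LL$ gives the claim with the sum in place of $H(1)$.
\end{proof}

\begin{proposition}\label{basic}
For every $r>0$ we have $[u]_{2r}\le cr^2G(r)$. Consequently, for all $\xi\in\overline{S_T}$ and $\|e\|\le1$,
\begin{equation}\label{key}
|D_\rho^e(\eta)-D_r^e(\xi)|\le c\,G(r)\qquad\text{if }\eta\in Q_r(\xi)\text{ and }r/2\le\rho\le r.
\end{equation}
\end{proposition}

\begin{proof}
Let $R_l=2^lr$. On $Q_{2r}$ we write
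\[
u=(u-v_{R_2})+\sum_{l=2}^{n-1}(v_{R_l}-v_{R_{l+1}})+v_{R_n}.
\]
By Lemma \ref{compare}, the first term is bounded by $cr^2\Omega(4r)$. By Lemma \ref{gauss}(a),
\[
(v_{R_l}-v_{R_{l+1}})(\cdot,t)=P_{t,-R_l^2}\big[(u-v_{R_{l+1}})(\cdot,-R_l^2)\big].
\]
Lemmas \ref{compare} and \ref{taylor} therefore give
\[
[v_{R_l}-v_{R_{l+1}}]_{2r}\le c\,2^{-3l}R_l^2\,\Omega(R_{l+1})=cr^2\,2^{-l}\Omega(2^{l+1}r).
\]
Since functions of $t$ belong to $\PP$, Lemma \ref{taylor} also gives $[v_{R_n}]_{2r}\le c\,2^{-3n}\|u\|_\infty$. Summing and letting $n\to\infty$ proves the first assertion.

For \eqref{key}, move $\xi$ to the origin. If $p=p_0+p_1\in\PP$, then $\rho^{-2}\Delta_{\delta_\rho e}p=\langle\nabla^2p_1\,e',e'\rangle$, whatever the point and the value of $\rho$. So the left-hand side of \eqref{key} is unchanged when $u$ is replaced by $u-p$. It involves only six points, all in $Q_{2r}$, and is therefore at most $20r^{-2}[u]_{2r}$.
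\end{proof}

\subsection{The global estimates}

Fix $r>0$ and put $r_n=2^{-n}r$. The identity $G(r_l)=\Omega(r_l)+\frac12G(r_{l-1})$ implies $\sum_{l=0}^nG(r_l)\le2G(r)+2\sum_{l=1}^n\Omega(r_l)$. So \eqref{key}, with $\eta=\xi$, yields
\begin{equation}\label{chain}
\sum_{l=0}^n\|D^e_{r_{l+1}}-D^e_{r_l}\|_\infty\le c\Big(G(r)+\sum_{l=1}^n\Omega(r_l)\Big).
\end{equation}

\begin{proposition}\label{osc}
The derivatives $\de_{ij}u$ exist classically and are continuous on $\overline{S_T}$. For every $r>0$ we have $K\le c\sup_n\mu(2^{-n}r)$, and
\[
|\de_{ij}u(\eta)-\de_{ij}u(\xi)|\le c\big(\MM_f(r)+K\MM_a(r)\big)\qquad\text{if }\eta\in Q_r(\xi).
\]
\end{proposition}

\begin{proof}
By \eqref{G} and \eqref{sums}, the right-hand side of \eqref{chain} is at most $c(\MM_f(r)+K\MM_a(r))$. Hence the continuous functions $D^e_{r_n}$ converge uniformly on $\overline{S_T}$, and their limit is within this distance of $D^e_r$.

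When $e''=0$, the limit is the directional derivative $\de_e^2u$ in the sense of distributions, both on $S_T$ and on each slice where $x''$ and $t$ are fixed. Thus $\de^2_eu$ is continuous and is bounded by $\sup_n\mu(r_n)$. Its oscillation satisfies the required bound, by \eqref{key} with $\rho=r$ and \eqref{G}. To conclude, write $\de_{ij}=2\de^2_{(e_i+e_j)/2}-\frac12\de^2_{e_i}-\frac12\de^2_{e_j}$, where $e_1,\dots,e_N$ is the standard basis.
\end{proof}

The same argument gives $K\le c\big(r^{-2}\|u\|_\infty+\MM_f(r)+K\MM_a(r)\big)$, and the last term can be absorbed for small $r$. However, a bound on $A$ does not make $\MM_a(r)$ small at a uniform rate. It does so for $\GG_a(r)$, by Lemma \ref{moduli}(a), and Gronwall's inequality takes care of the rest of $\MM_a$.

\begin{proposition}\label{sup}
$K\le C\Lambda$, where $C$ depends only on $B$, $\nu$ and $A$.
\end{proposition}

\begin{proof}
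Let $0<r<1$, and put
\[
\theta=\|f\|_\DD+K\GG_a(r),\qquad y_n=\mu(r_n)+\theta.
\]
By \eqref{G}, $G(r_n)\le4\theta$ for all $n\ge0$. Hence \eqref{key} gives $\mu(r_{n+1})\le\mu(r_n)+c\theta$, and so
\[
H(r_n)\le\sum_{l\ge0}4^{-l}\big(\mu(r_n)+cl\theta\big)\le cy_n.
\]
We insert this in \eqref{chain}. Since $\sum_{l\ge1}\omega_f(r_l)\le2\theta$, we obtain
\[
y_{n+1}\le cy_0+c\sum_{l=1}^n\omega_a(r_l)\,y_l.
\]
By induction and \eqref{sums}, $y_{n+1}\le cy_0\prod_{l=1}^n(1+c\,\omega_a(r_l))\le ce^{2cA}y_0$. Proposition \ref{osc} and Lemma \ref{moduli}(a) now give, with $C_1=C_1(B,\nu,A)$,
\[
K\le C_1y_0\le C_1\Big(\frac{4\|u\|_\infty}{r^2}+\|f\|_\DD+\frac{4AK}{\log(1/r)}\Big).
\]
Choose $r=e^{-8AC_1}$ and absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $Yu=f-a_{ij}\de_{ij}u$, we have
\[
\|Yu\|_\infty\le\|f\|_\infty+cK,\qquad\omega_{Yu}\le\omega_f+K\omega_a+c\sum_{i,j}\omega_{\de_{ij}u}.
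\]
Also, $(y,t)\in Q_r(x,t)$ when $\|x-y\|\le r$. So Propositions \ref{osc} and \ref{sup} give (ii) and the bounds for $\de_{ij}u$ and $Yu$ in (i). The last assertion of the theorem follows from (ii) and Lemma \ref{moduli}(c).

It remains to estimate $u$ and $\de_iu$. Let $\Theta=\|u\|_\infty+\|f\|_\infty+K$, so that $\Theta\le C\Lambda$, and $G\le c\Theta$ by \eqref{G}. Taylor's formula in the variable $x_i$ gives
\begin{equation}\label{first}
\Big|\de_iu(x,t)-\frac{u(x+re_i,t)-u(x,t)}{r}\Big|\le Kr.
\end{equation}
In particular $\de_iu$ is continuous and $|\de_iu|\le2\Theta$.

Move a point $\xi$ to the origin, and let $0<r\le1$. By Proposition \ref{basic}, there is $p=p_0+p_1\in\PP$ with $|u-p|\le c\Theta r^2$ on $Q_{2r}$. Since $|D_r^e|\le cK$ when $e''=0$, taking second differences at the origin shows that $|\nabla^2p_1|\le c\Theta$. We may therefore drop the quadratic part of $p_1$ and include its constant term in $p_0$. For some $\ell\in\R^{m_0}$, this gives
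\[
|u(x,t)-p_0(t)-\langle\ell,x'\rangle|\le c\Theta r^2\quad\text{on }Q_{2r}.
\]
By \eqref{first}, $|\de_iu-\ell_i|\le c\Theta r$ on $Q_r$. It follows that $|\ell|\le c\Theta$, and hence $|u(x,t)-u(0,t)|\le c\Theta r$ on $Q_r$. Moreover, the $t$-derivative of $u(E(t)x,t)$ is $-(Yu)(E(t)x,t)$, so by continuity $|u(0,t)-u(0,0)|\le\|Yu\|_\infty|t|\le c\Theta r^2$. Using the sup bounds when $r>1$, we conclude that
\[
|u(\eta)-u(\xi)|+|\de_iu(\eta)-\de_iu(\xi)|\le c\Theta\min\{r,1\}\le c\Theta r^\alpha\qquad\text{if }\eta\in Q_r(\xi).
\]
By \eqref{two-points}, this completes the proof of (i).
\end{proof}

\section{Continuity in time of the second derivatives}

Proposition \ref{osc} already compares points at different times, so no new estimate is needed.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $r=\kappa\,d(\xi,\eta)$. By \eqref{two-points} and Propositions \ref{osc} and \ref{sup},
\[
|\de_{ij}u(\xi)-\de_{ij}u(\eta)|\le C\big(\MM_f(r)+\Lambda\,\MM_a(r)\big).
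\]
Lemma \ref{moduli}(b) removes the factor $\kappa$.
\end{proof}

\end{document}
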